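\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{pr}{Proposition}
\newenvironment{pf}{\par\noindent\underline{Proof:} }{\hfill$\Box$\par\medskip}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cT{\mathcal T}
\newcommand\cP{\mathcal P}
\newcommand\eps{\varepsilon}
\newcommand\lu{{\underline{\lambda}}}
\newcommand\Spin{\mathrm{Spin}}

\title{A short solution of the twistor equation\\ on Lorentzian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baum's classification of the twistor spinors on
indecomposable Lorentzian symmetric spaces, including the explicit solutions
and their dependence on the spin structure.
\end{abstract}

\section{Introduction}

Consider a connected Lorentzian spin manifold $(M^n,g)$, $n\ge3$, with spinor
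derivative $\nabla$ and Dirac operator $D$. A spinor field $\varphi$ is a
{\em twistor spinor} if there is a spinor field $\psi$ with
\begin{equation}\label{tw}
\nabla_X\varphi=X\cdot\psi\qquad\mbox{for all }X\in TM .
\end{equation}
Contraction gives $\psi=-\frac1nD\varphi$, so this is the usual twistor
equation. We write $\cT(M)$ for its space of solutions and $N=2^{[n/2]}$ for
the rank of the spinor bundle.

H.~Baum \cite{B} determined $\cT(M)$ for the indecomposable Lorentzian
symmetric spaces. Later, Baum and F.~Leitner \cite{BL} studied the local
geometry of Lorentzian manifolds with twistor spinors, T.~Leistner \cite{Le}
studied the conformal holonomy of plane waves, and A.~Lischewski \cite{Li}
described a holonomy algorithm for the twistor equation on reductive
homogeneous spaces. The purpose of this note is an elementary proof of Baum's
result \cite[Propositions 7, 9, 11]{B}, which is the following.

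\medskip
{\em Let $M$ be an indecomposable Lorentzian symmetric space of dimension
$n\ge3$ with a spin structure, and write $\dim\cT(M)=qN$.
\begin{enumerate}
\item If $M$ is not conformally flat, all twistor spinors are parallel and
$q\in\{0,\frac14,\frac12\}$.
\item If $M$ is conformally flat and its sectional curvature is not constant,
then $q\in\{0,\frac34,1,\frac32,2\}$.
\item If $M$ has constant (necessarily non-zero) sectional curvature, then
$q\in\{0,1,2\}$.
\end{enumerate}}

We also obtain the solutions themselves, and the value of $q$ for every
fundamental group and spin structure. Three observations shorten the proof.
First, in cases 1 and 2 the curvature identity of (\ref{tw}) splits along the
kernels of two null vectors. The resulting formula (\ref{key}) settles case 1
at once and reduces case 2 to $f''=\lambda f$. No spinor matrices and no Ricci,
Schouten or Weyl tensors enter. Second, in case 2 the space $\cT(M)$ is a sum
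of three or four copies of the space of parallel spinors of $M$, so a single
dimension count serves both cases. Third, in case 3 the deck transformations
act on the spinor module by scalars. The last two facts replace the enumeration
of quotients and spin structures.

As in \cite{B}, we start from the classification of the spaces and look for
invariant solutions on the universal covering. The use of affine functions on a
quadric in case 3 is also taken from there. Proposition \ref{int} is classical
(cf.\ \cite{BFGK}), and the idea of differentiating $V\cdot\varphi=0$ in
Proposition \ref{par} occurs in \cite[Section 4]{BL}. All facts about twistor
spinors that we use are proved below.

\section{The symmetric spaces}

A Lorentzian manifold is {\em indecomposable} if its holonomy group preserves
no non-degenerate subspace other than $0$ and the whole tangent space. There
are two families of models. For non-zero real numbers
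$\lu=(\lambda_1,\dots,\lambda_{n-2})$, the Cahen--Wallach space $M_\lu$ is
$\R^n$ with the metric
\[
2\,ds\,dt+\sum_j\lambda_jx_j^2\,ds^2+\sum_jdx_j^2 .
\]
It is conformally flat exactly when all $\lambda_j$ are equal
\cite[Section 3.1]{LT}. For $\kappa=\pm1$ let
\[
Q_\kappa=\{x\in E\mid\langle x,x\rangle=\kappa\},
\]
where $E=\R^{n+1}$ carries a scalar product of index 1 if $\kappa=1$ and of
index 2 if $\kappa=-1$. This quadric has constant curvature $\kappa$.

\begin{theorem}\label{class} {\em (\cite{CW}, \cite{CP}, \cite{CL}, \cite{W})}\\
After a constant rescaling, an indecomposable Lorentzian symmetric space of
dimension $n\ge3$ is either a covering of $Q_\kappa/\{\pm I\}$ or a quotient
$M_\lu/A$, where $A$ is a discrete group of isometries commuting with the
transvections of $M_\lu$.
\end{theorem}

\begin{theorem}\label{cent} {\em (\cite{CK})}\\
The isometries of $M_\lu$ commuting with the transvections are the maps
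\[
\gamma(s,t,x)=(s+\beta,\;t+\alpha,\;\sigma x),\qquad
\alpha\in\R,\quad\sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_{n-2}),
\]
where either $\beta=0$ and $\sigma=1$, or else $\lambda_j=-k_j^2<0$,
$k_j\beta\in\pi\Z$ and $\sigma_j=\cos(k_j\beta)$ for all $j$.
\end{theorem}

The admissible $\beta$ form a cyclic group, and $\sigma^2=1$. Hence the
matrices $\sigma$ form a group of order at most two.

\section{The spinor module}

Let $\Delta$ be the spinor module, an irreducible complex Clifford module of
dimension $N$. We write Clifford products without a dot, with
$XY+YX=-2g(X,Y)$. The spin group is the double cover of the full special
orthogonal group, so no time orientation is assumed.

Choose null vectors $U,V$ with $g(U,V)=1$ and an orthonormal basis
$e_1,\dots,e_{n-2}$ of $\{U,V\}^\perp$. Let $\Delta_U,\Delta_V\subset\Delta$ be
the kernels of $U$ and $V$. The relations $U^2=V^2=0$ and $UV+VU=-2$ give
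\[
\Delta=\Delta_V\oplus\Delta_U,
\]
and show that $U:\Delta_V\to\Delta_U$ is an isomorphism with inverse
$-\frac12V$. In particular $\dim\Delta_V=N/2$. Each $e_j$ is invertible and
anticommutes with $U$ and $V$, so it preserves both summands. Finally, for
$\chi\in\Delta$,
\begin{equation}\label{cancel}
VX\chi=0\ \mbox{ for all vectors }X\quad\Longrightarrow\quad\chi=0 .
\end{equation}
Indeed, $X=e_1$ gives $V\chi=0$, and then $X=U$ gives $-2\chi=0$.

\section{General facts on twistor spinors}

Let $R$ be the curvature of the spinor derivative.

\begin{pr}\label{int}
Every solution of {\em (\ref{tw})} satisfies
\begin{equation}\label{curv}
R(X,Y)\varphi=Y\nabla_X\psi-X\nabla_Y\psi .
\end{equation}
Moreover, $\dim\cT(M)\le2N$.
\end{pr}

\begin{pf}
Differentiating (\ref{tw}) and antisymmetrizing gives (\ref{curv}). Let $(b_i)$
be an orthonormal frame, $\eta_i=g(b_i,b_i)$ and
$\chi_i=\eta_ib_i\nabla_{b_i}\psi$. By (\ref{curv}),
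\[
\chi_i+\chi_j=-\eta_i\eta_j\,b_ib_jR(b_i,b_j)\varphi\qquad(i\ne j).
\]
As $n\ge3$, these equations express each $\chi_i$, and hence $\nabla\psi$,
linearly in $\varphi$. Thus $(\varphi,\psi)$ solves a linear ordinary
differential equation along every curve and is determined by its value at one
point.
\end{pf}

Write $M=\tilde M/A$, where $\tilde M$ is simply connected and $A$ preserves
the orientation. A spin structure on $M$ amounts to a lift of the action of $A$
to the spin structure of $\tilde M$. In the trivializations used below, the two
lifts of $\gamma\in A$ act on $\Delta$ by constant operators which differ in
sign. So a spin structure is a multiplicative choice
$\gamma\mapsto\eps(\gamma)$ of these operators, and
\begin{equation}\label{desc}
\cT(M)=\{\varphi\in\cT(\tilde M)\mid
\varphi\circ\gamma=\eps(\gamma)\varphi\ \mbox{ for all }\gamma\in A\}.
\end{equation}

\section{Twistor spinors on the spaces that are not conformally flat}

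We begin with an arbitrary $M_\lu$ and identify spinor fields with functions
$M_\lu\to\Delta$ by means of the frame
\[
V=\partial_t,\qquad U=\partial_s-\tfrac12\sum_j\lambda_jx_j^2\,\partial_t,
\qquad e_j=\partial_{x_j}.
\]
The Levi-Civita connection is
\[
\nabla V=0,\qquad\nabla e_j=\lambda_jx_j\,ds\otimes V,\qquad
\nabla U=-ds\otimes\sum_j\lambda_jx_je_j .
\]
On spinors this gives
\begin{equation}\label{conn}
\nabla=d+\tfrac12\,ds\otimes\sum_j\lambda_jx_j\,e_jV,\qquad
R(V,\cdot)=0,\qquad R(e_j,U)=\tfrac12\lambda_je_jV .
\end{equation}

\begin{pr}\label{main}
For every solution of {\em (\ref{tw})} on $M_\lu$, the field $\psi$ depends
only on $s$, and
\begin{equation}\label{key}
\nabla_U\psi=-\tfrac12\lambda_jV\varphi\qquad\mbox{for each }j=1,\dots,n-2 .
\end{equation}
\end{pr}

\begin{pf}
For $X=V$, equation (\ref{curv}) says $Y\nabla_V\psi=V\nabla_Y\psi$ for all
$Y$. Multiplying by $V$ and using (\ref{cancel}), we get $\nabla_V\psi=0$.
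Hence $\nabla_Y\psi\in\Delta_V$ for all $Y$. For $(X,Y)=(e_j,U)$, equation
(\ref{curv}) says
\[
U\nabla_{e_j}\psi=e_j\big(\nabla_U\psi+\tfrac12\lambda_jV\varphi\big).
\]
The left side lies in $\Delta_U$ and the right side in $\Delta_V$, so both
vanish. This proves (\ref{key}), and also $\nabla_{e_j}\psi=0$ because $U$ is
injective on $\Delta_V$. Finally, $\nabla_V=\partial_t$ and
$\nabla_{e_j}=\partial_{x_j}$.
\end{pf}

\begin{pr}\label{par}
The parallel spinors on $M_\lu$ are the constants in $\Delta_V$. If the
$\lambda_j$ are not all equal, there are no other twistor spinors.
\end{pr}

\begin{pf}
Constants in $\Delta_V$ are parallel by (\ref{conn}). Conversely, let $\varphi$
solve (\ref{tw}). If $\varphi$ is parallel, or if two of the $\lambda_j$
differ, (\ref{key}) gives $V\varphi=0$. Differentiation yields $VX\psi=0$ for
all $X$, so $\psi=0$ by (\ref{cancel}). Now (\ref{conn}) shows
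$d\varphi=\nabla\varphi=0$.
\end{pf}

Let $M=M_\lu/A$ be as in Theorem \ref{class}, with spin structure $\eps$. An
element $\gamma\in A$ preserves $U$ and $V$ and sends $e_j$ to $\sigma_je_j$.
Therefore $\eps(\gamma)=\pm\prod_{\sigma_j=-1}e_j$, where the number of factors
is even since $M$ is oriented. So $\eps(\gamma)$ commutes with $U$ and $V$, and
\begin{equation}\label{eps}
\eps(\gamma)e_j=\sigma_je_j\eps(\gamma),\qquad\eps(\gamma)^4=1 .
\end{equation}
The space of parallel spinors of $M$ is
\[
\cP=\{w\in\Delta_V\mid\eps(\gamma)w=w\ \mbox{ for all }\gamma\in A\}.
\]
The next proposition contains statement 1.

\begin{pr}\label{count}
For every $\lu$,
\[
\dim\cP=\begin{cases}
N/2&\mbox{if }\eps(A)=\{1\},\\
0&\mbox{if }-1\in\eps(A),\\
N/4&\mbox{otherwise.}
\end{cases}
\]
If $M$ is not conformally flat, then $\cT(M)=\cP$.
\end{pr}

\begin{pf}
The first two cases are clear. In the third, $\eps(A)$ embeds in the group of
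the matrices $\sigma$, so it consists of $1$ and one involution. By (\ref{eps})
some $e_j$ anticommutes with this involution and thus interchanges its two
eigenspaces in $\Delta_V$. Each of them has dimension $N/4$. The last assertion
follows from Proposition \ref{par} and (\ref{desc}).
\end{pf}

\section{Twistor spinors on the conformally flat spaces of non-constant
curvature}

Now let all $\lambda_j$ be equal to $\lambda$, and write $x=\sum_jx_je_j$.

\begin{pr}\label{sol}
The twistor spinors on $M_\lu$ are the functions
\begin{equation}\label{formula}
\varphi=w+(tV+x)Uv+Uf(s)+xf'(s),
\end{equation}
where $w,v\in\Delta_V$ and $f:\R\to\Delta_V$ solves $f''=\lambda f$. The data
$w,v,f$ are determined by $\varphi$.
\end{pr}

\begin{pf}
Since $\psi=\psi(s)$, the equations $\partial_t\varphi=V\psi$ and
$\partial_{x_j}\varphi=e_j\psi$ mean that $\varphi=a(s)+(tV+x)\psi(s)$. On the
$s$-axis $\nabla_U=\partial_s$, so (\ref{tw}) and (\ref{key}) give
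\begin{equation}\label{ode}
a'=U\psi,\qquad\psi'=-\tfrac\lambda2Va .
\end{equation}
Conversely, (\ref{ode}) implies the $U$-component of (\ref{tw}) everywhere,
because
\[
\nabla_U\varphi=a'+tV\psi'+x\big(\psi'+\tfrac\lambda2Va\big)
+\tfrac\lambda2\big(xVx-|x|^2V\big)\psi
\]
and the last three terms vanish. Decompose $a=w+Uf$ and $\psi=h+Uv$ with
uniquely determined functions $w,f,h,v:\R\to\Delta_V$. Then (\ref{ode}) reads
$w'=v'=0$, $f'=h$, $h'=\lambda f$.
\end{pf}

Together with Proposition \ref{count}, the following result gives statement 2.

\begin{pr}\label{quot}
The spinor {\em (\ref{formula})} descends to $M=M_\lu/A$ if and only if
\[
w,\ v,\ e_1f(0),\ e_1f'(0)\in\cP\qquad\mbox{and}\qquad
\alpha(\gamma)v=0\ \mbox{ for all }\gamma\in A .
\]
Hence $\dim\cT(M)=4\dim\cP$ if $A$ preserves the coordinate $t$, and
$\dim\cT(M)=3\dim\cP$ otherwise.
\end{pr}

\begin{pf}
Let $\gamma\in A$ and abbreviate $\eps=\eps(\gamma)$. By Theorem \ref{cent},
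$\sigma=\pm1$ is a scalar and $f(s+\beta)=\sigma f(s)$. Using (\ref{eps}) we find
\begin{align*}
\varphi\circ\gamma&=w-2\alpha v+(tV+\sigma x)Uv+\sigma Uf+xf',\\
\eps\varphi&=\eps w+(tV+\sigma x)U\eps v+U\eps f+\sigma x\,\eps f' .
\end{align*}
Compare the coefficients of $t$, and the components in $\Delta_V$ and
$\Delta_U$ on the $s$-axis. The two functions agree exactly when
\[
\eps v=v,\qquad\eps w=w-2\alpha v,\qquad\eps f=\sigma f .
\]
The first two equations give $w=\eps^4w=w-8\alpha v$, so $\alpha v=0$ and
$\eps w=w$. By (\ref{eps}), the third says that $\eps$ fixes $e_1f$. As
$f''=\lambda f$, this holds if and only if $\eps$ fixes $e_1f(0)$ and
$e_1f'(0)$.
\end{pf}

All values in statements 1 and 2 occur for $n=6$, with $\lu=(-1,-1,-1,-9)$ and
$\lu=(-1,-1,-1,-1)$ respectively. Take $A$ trivial, or generated by a
$t$-translation with $\eps=\pm1$, or generated by
$(s,t,x)\mapsto(s+\pi,t+\alpha,-x)$ with $\alpha\in\{0,1\}$ and
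$\eps=e_1e_2e_3e_4$.

\section{Twistor spinors on the spaces of constant curvature}

Let $M=\tilde M/A$ be a covering of $Q_\kappa/\{\pm I\}$ and let
$x:\tilde M\to Q_\kappa\subset E$ be the universal covering map. Then
$x\circ\gamma=\sigma(\gamma)x$ for a character $\sigma:A\to\{\pm1\}$.

In this section products are taken in the complex Clifford algebra of $E$. We
use the standard description of spinors on a hypersurface (cf.\ \cite{BGM}).
Fix $\nu\in Q_\kappa$. The map $X\mapsto\sqrt\kappa\,X\nu$ identifies the
Clifford algebra of $\nu^\perp$ with the even Clifford algebra of $E$, which
therefore acts irreducibly on $\Delta$. The bundle $\Spin(E)\to Q_\kappa$,
$a\mapsto a\nu a^{-1}$, is a spin structure, and $[a,u]\mapsto au$ trivializes
its spinor bundle. Spinor fields on $\tilde M$ thus become functions
$\tilde M\to\Delta$. Clifford multiplication by a tangent vector $X$ is given by
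$\sqrt\kappa\,Xx$, and
\[
\nabla_X=\partial_X+\tfrac\kappa2Xx .
\]
Indeed, $\partial_X+[\frac\kappa2Xx,\,\cdot\,]$ annihilates $x$ and sends a
tangent field $Y$ to its Levi-Civita derivative
$\partial_XY+\kappa\langle X,Y\rangle x$.

For a spin structure on $M$, the element $\eps(\gamma)\in\Spin(E)$ covers
$\sigma(\gamma)I\in SO(E)$. It therefore commutes with the even Clifford
algebra and acts on $\Delta$ as a scalar, by Schur's lemma. So $\eps$, like
$\sigma$, is a character of $A$. We can now prove statement 3.

\begin{pr}\label{const}
The twistor spinors on $\tilde M$ are the functions $\varphi=u+x\nu v$ with
$u,v\in\Delta$. Such a function descends to $M$ if and only if
\[
(\eps(\gamma)-1)u=0\quad\mbox{and}\quad(\eps(\gamma)-\sigma(\gamma))v=0
\qquad\mbox{for all }\gamma\in A .
\]
Hence $q\in\{0,1,2\}$ is the number of true statements among $\eps=1$ and
$\eps=\sigma$.
\end{pr}

\begin{pf}
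From $x^2=-\kappa$ we get $\nabla_X\varphi=\frac\kappa2Xx\,(u-x\nu v)$, so
$\varphi$ is a twistor spinor. Its values at $x=\pm\nu$ determine $u$ and $v$.
These functions thus form a space of dimension $2N$, which is all of
$\cT(\tilde M)$ by Proposition \ref{int}. Since
$\varphi\circ\gamma=u+\sigma(\gamma)x\nu v$, the rest is (\ref{desc}).
\end{pf}

To read off $q$, note that $\pi_1(Q_\kappa/\{\pm I\})$ is $\Z_2$ or $\Z$, so
$A$ has a single generator $\gamma$. If $\sigma(\gamma)=1$, then $q=2$ for
$\eps(\gamma)=1$ and $q=0$ for $\eps(\gamma)=-1$. If $\sigma(\gamma)=-1$, then
$n$ is odd and $\eps(\gamma)$ is, up to sign, the volume element of $E$, whose
square is $\kappa(-1)^{(n-1)/2}$. In that case $q=1$ if $n\equiv\kappa\pmod4$
and $q=0$ otherwise. All three values occur for $n=3$, $\kappa=-1$.

\medskip\noindent
{\bf Remark.} The hypothesis of non-zero curvature is stated in
\cite[Proposition 11]{B}, though not in the introduction of that paper. It
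cannot be dropped. A flat symmetric space is Minkowski space modulo a discrete
group $A$ of translations. By Proposition \ref{int} and (\ref{desc}), its
twistor spinors are the functions $u+x\cdot v$ with $\eps(a)v=v$ and
$\eps(a)u=u+a\cdot v$ for all $a\in A$. So $q=0$ if $\eps\ne1$. If $\eps=1$,
then $q=2$ when $A=0$, $q=\frac32$ when $A$ spans a null line, and $q=1$
otherwise.

\end{document}
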